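\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\too}{\longrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\so}{\mathfrak{so}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Quadrics and automorphisms of moduli spaces]{Quadrics and
automorphisms of moduli spaces of symplectic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth complex projective curve of genus $g\geq 3$, and let
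$L$ be a line bundle on it. We give a short proof of the theorem of Biswas,
G\'omez and Mu\~noz that every automorphism of the moduli space of
$L$-valued symplectic bundles is a pullback by an automorphism of $X$
followed by a twist by a line bundle. The curve is recovered as the set of
global symmetric $2$-tensors of smallest rank on the moduli space, and a
general bundle is recovered from the radicals of these tensors.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected smooth complex projective curve of genus $g\geq 3$.
Kouvidakis and Pantev \cite{KP} determined the automorphisms of the moduli
spaces of vector bundles on $X$ with fixed determinant. Other proofs were
found by Hwang and Ramanan \cite{HR} and by Biswas, G\'omez and Mu\~noz
\cite{BGM2}.

Given a line bundle $L$ on $X$ and an integer $n\geq 1$, let $M_{\Sp}(L)$ be
the moduli space of stable symplectic bundles of rank $2n$ whose form takes
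values in $L$. An automorphism $\sigma$ of $X$ and a line bundle $\eta$ with
$\eta^{2}\otimes\sigma^*L\cong L$ define an automorphism
$E\longmapsto\eta\otimes\sigma^*E$ of $M_{\Sp}(L)$. The main theorem of
\cite{BGM1} says that there are no others, and that there is an exact
sequence
$$
e\too J(X)_2\too \Aut(M_{\Sp}(L))\too \Aut(X)\too e\, ,
$$
in which $J(X)_2$ is the $2$-torsion subgroup of the Jacobian. We give a new
proof of this, for all $g\geq 3$, all $n\geq 1$ and all $L$ (Theorem
\ref{thm:autom} and Proposition \ref{prop:sequence}). It also covers the
moduli space of semistable bundles, and it yields the Torelli theorem of
\cite{BH} and \cite{BGM1} for these spaces (Theorem \ref{thm:torelli}).

The proof in \cite{BGM1} finds the Hitchin discriminant by means of rational
curves in singular Hitchin fibers, and obtains $X$ from it by projective
duality. It then reconstructs in turn the adjoint vector bundle of a general
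$E$, the linear structure of the Hitchin base, the bundle of nilpotent cones,
the flag bundle and the Lie bracket. Fringuelli \cite{Fr} extended this
method to almost simple groups when $g\geq 4$. A different route, due to
Choe, Chung and Lee \cite{CCL}, constructs symplectic Hecke curves and proves
that they are the minimal rational curves of the moduli space.

Our proof involves no singular spectral curves, rational curves or flag
bundles. It uses the quadratic forms
$$
q_\xi(\theta)\,=\,\xi(\tr\theta^2)\, ,\qquad \xi\in H^0(K_X^2)^*\, ,
$$
on the cotangent spaces of the moduli space. Standard facts about the Hitchin
map imply that these are all the global symmetric $2$-tensors. The main point
(Proposition \ref{prop:rank}) is that \emph{the nonzero $q_\xi$ of smallest
rank are exactly the points of the bicanonical curve}. This can be tested on
a direct sum of bundles of rank two, where it follows from a first order
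deformation argument. The radicals of these quadrics give the vector bundle
$\ad E$. Finally, for general $E$, this vector bundle carries only one
bracket up to a scalar, so it determines $E$ up to a twist (Lemma
\ref{lem:adjoint}). This last step settles a point left open in a remark in
\cite[Section 6]{BGM1}.

Several ingredients are borrowed. Global functions on the cotangent bundle
are the starting point of \cite{KP}, \cite{HR} and \cite{BGM1}, and the
recovery of $\ad E$ from the spaces of Higgs fields vanishing at a point is
taken from \cite{BGM1}. Proposition \ref{prop:rank} is a nonabelian analogue
of Griffiths' description of the Kodaira--Spencer classes of rank one
\cite{Gr}. Lemma \ref{lem:line} is an orthogonal version of the usual bound
for subbundles of a general bundle (see \cite{La}), and Lemma
\ref{lem:sections} starts with the Petri map argument familiar from
Brill--Noether theory and from \cite{Ray}. Bundles with dense unitary
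holonomy are used in \cite{BH} to prove another generic injectivity
statement. No result of \cite{BGM1} is used, and the case of rank two is not
assumed known.

\section{Symmetric tensors on the moduli space}

A \emph{symplectic bundle} is a vector bundle $E$ of rank $2n$ on $X$ with a
fiberwise nondegenerate alternating form $E\otimes E\too L$. Its
skew-adjoint endomorphisms form a bundle of Lie algebras
$$
\ad E\,\cong\,\Sym^2E\otimes L^{-1}\, ,\qquad
d\,:=\,\rk(\ad E)\,=\,n(2n+1)\, ,
$$
which is self-dual through the trace form. We write $K=K_X$ and $N=d(g-1)$.

Let $\overline M\supset M=M_{\Sp}(L)\supset M^\circ$ be the moduli spaces of
semistable, stable and regularly stable symplectic bundles; the last term
means stable with automorphism group $\{\pm1\}$. The space $\overline M$ is
an irreducible projective variety of dimension $N$, and $M^\circ$ is a smooth
open subset whose complement has codimension at least two (see \cite{Ram},
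\cite[Theorem II.6]{Fa} and \cite[Sections 2 and 3]{BH}). For $E\in M$ we
have $H^0(\ad E)=0$, so $h^0(\ad E\otimes K)=N$. For $E\in M^\circ$ we have
$$
T_E^*M^\circ\,=\,H^0(\ad E\otimes K)\, .
$$

The stack of all $L$-valued symplectic bundles of rank $2n$ is smooth. It is
also connected, since these bundles are all $C^\infty$-isomorphic, and the
holomorphic structures compatible with the form make up an affine space.
Therefore \emph{an open condition that holds for one symplectic bundle,
stable or not, holds for a general $E\in M^\circ$}. We refer to this as
semicontinuity.

A \emph{Higgs bundle} is a symplectic bundle $E$ with a section
$\theta\in H^0(\ad E\otimes K)$. The Hitchin map sends it to
$$
(\tr\theta^2,\tr\theta^4,\ldots,\tr\theta^{2n})\,\in\,
W\,:=\,\bigoplus_{k=1}^nH^0(K^{2k})\, ,\qquad \dim W=N\, .
$$
We quote three facts about the moduli space of stable Higgs bundles, which
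has dimension $2N$ and contains $T^*M^\circ$ as an open subset.
\begin{enumerate}
\item[(H1)] The general fiber of the Hitchin map is isomorphic to an abelian
variety of dimension $N$ \cite[Section 5.10]{Hi}.
\item[(H2)] Every fiber has dimension at most $N$ \cite[Theorem II.5]{Fa}.
\item[(H3)] For $g\geq 3$, the locus where $E$ is not stable has dimension at
most $2N-2$ \cite[Theorem II.6 (iii)]{Fa}.
\end{enumerate}
They hold for every $L$. In (H1), if $\pi:Y\too X$ is a smooth spectral curve
with involution $\iota$, the fiber consists of the line bundles $A$ on $Y$
with $A\otimes\iota^*A\cong\pi^*(L\otimes K^{2n-1})$. This is a translate of
the Prym variety of the ramified cover $Y\too Y/\iota$. Statements (H2) and
(H3) can be read on the associated ${\rm PSp}(2n,\CC)$-bundles, that is,
after dividing by the finite group $J(X)_2$.

A section $q$ of $\Sym^2TM^\circ$ is a function on $T^*M^\circ$ that is a
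quadratic form on each cotangent space. We denote by $\rk q$ the rank of this
form at a general point of $M^\circ$. Each $\xi\in H^0(K^2)^*=H^1(K^{-1})$
gives the section $q_\xi(E,\theta)=\xi(\tr\theta^2)$. The next statement is
well known, and its proof goes back to \cite{Hi}.

\begin{proposition}\label{prop:tensors}
The map $\xi\longmapsto q_\xi$ is an isomorphism
$$
H^0(K^2)^*\,\too\, H^0(M^\circ,\,\Sym^2TM^\circ)\, .
$$
\end{proposition}

\begin{proof}
Let $h:T^*M^\circ\too W$ be the Hitchin map. The set $h^{-1}(0)$ is invariant
under dilations and has dimension at most $N$ by (H2), so it meets a general
cotangent space only in $0$. The components of $h$ are homogeneous, so its
restriction to such a space is finite. Hence $h$ is surjective, and
$\xi\longmapsto q_\xi$ is injective.

Now let $q$ be any section. The Higgs bundles with $E\in M\setminus M^\circ$
form a locus of dimension at most $2N-2$. By (H1) and (H3), a general fiber
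of $h$ is therefore an abelian variety minus a subset of codimension at least
two, and $q$ is constant on it. Thus $q=(f_1/f_2)\circ h$ for some coprime
polynomials $f_1,f_2$ on $W$. As $h$ is surjective and $q$ is regular, $f_1$
vanishes wherever $f_2$ does. So we may take $f_2=1$. Then $f_1$ has weight
$2$ for the grading in which $H^0(K^{2k})^*$ has weight $2k$, which means
that it is a linear form on $H^0(K^2)$.
\end{proof}

Since $g\geq3$, the bicanonical map embeds $X$ in the space of lines
$\PP(H^0(K^2)^*)$. We identify $X$ with its image. For $x\in X$, the
corresponding tensor, defined up to a scalar, is
$q_x(E,\theta)=\tr\theta(x)^2$.

\section{General orthogonal bundles}

An \emph{orthogonal bundle} is a vector bundle $B$ on $X$ with a fiberwise
nondegenerate symmetric form $(\ ,\ ):B\otimes B\too\SO_X$. It has degree
zero. Let $\so(B)$ be its bundle of skew-adjoint endomorphisms. A family of
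orthogonal bundles, parametrized by a smooth irreducible variety $S$, is
\emph{complete} if its Kodaira--Spencer maps $T_sS\too H^1(\so(B_s))$ are
surjective. In this section we fix a complete family of rank $m\geq3$, and
``general'' refers to this family.

\begin{lemma}\label{lem:line}
Every line subbundle of a general $B$ has degree at most $-2$. Consequently
$H^0(B\otimes\eta)=0$ for all line bundles $\eta$ with $\deg\eta\leq1$.
\end{lemma}

\begin{proof}
The pairs $(s,A)$, with $A\subset B_s$ a line subbundle of degree at least
$-1$, form a scheme of finite type over $S$. Suppose that it dominates $S$.
Then so does one of the two reduced subschemes on which $A$ is, respectively
is not, isotropic. Apply generic smoothness to that subscheme. We get a pair
$A\subset B$ such that $A$ extends to every first order deformation of the
orthogonal bundle $B$, and extends as an isotropic subbundle if it is
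isotropic. Put
$$
R\,=\,\begin{cases}
A^{-1}\otimes(A^\perp/A)&\text{if $A$ is isotropic,}\\
A^{-1}\otimes(B/A)&\text{otherwise.}
\end{cases}
$$
Restriction to $A$ gives a homomorphism $\so(B)\too R$. It is generically
surjective, because $\so(m,\CC)\cdot v=v^\perp$ for every nonzero
$v\in\CC^m$. Hence $H^1(\so(B))\too H^1(R)$ is surjective.

This map is also zero. Indeed, in the deformation with transition functions
$1+\epsilon\alpha_{ij}$, the extension of $A$ is locally the graph of
$\epsilon\beta_i$ for a section $\beta_i$ of $R$, and the image of
$\alpha_{ij}$ in $R$ is $\beta_i-\beta_j$.

So $H^1(R)=0$, and by Riemann--Roch the slope of $R$ is at least $g-1\geq2$.
But $A^\perp/A$ is self-dual in the first case, so the slope is
$-\deg A\leq1$. In the second case it is $-\frac{m}{m-1}\deg A\leq\frac32$.
This is a contradiction.

Finally, a nonzero section of $B\otimes\eta$ would generate a line subbundle
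of $B$ of degree at least $-\deg\eta$.
\end{proof}

For $\xi\in H^1(K^{-1})$, denote the corresponding extension by
\begin{equation}\label{eq:ext}
0\too\SO_X\too V_\xi\too K\too0\, .
\end{equation}

\begin{lemma}\label{lem:sections}
Fix $\xi\neq0$ with $[\xi]\notin X$. Then $h^0(B\otimes V_\xi)<m(g-2)$ for a
general $B$.
\end{lemma}

\begin{proof}
Write $V=V_\xi$. Take $B$ as in Lemma \ref{lem:line}, and in the open subset
of $S$ where $h^0(B\otimes V)$ is minimal. We first show that every
$u\in H^0(B\otimes V)$ is a tensor of rank at most one at each point of $X$.

The form on $B$ and the identification $\bigwedge^2V=K$ give a $K$-valued
pairing $\langle\ ,\ \rangle$ on $B\otimes V$. Consider the homomorphism
$$
\so(B)\too K\, ,\qquad\alpha\longmapsto\langle\alpha u,u\rangle\, .
$$
By minimality and base change, $u$ extends to every first order deformation
of $B$. Thus $\alpha\cup u=0$ in $H^1(B\otimes V)$ for all
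$\alpha\in H^1(\so(B))$. The above homomorphism therefore induces zero on
$H^1$, and by Serre duality it is zero. In a local frame $v_1,v_2$ of $V$,
write $u=b_1\otimes v_1+b_2\otimes v_2$. Then
$$
0\,=\,\langle\alpha u,u\rangle\,=\,2\,(\alpha b_1,b_2)\,v_1\wedge v_2
$$
for every skew-adjoint $\alpha$. So $b_1\wedge b_2=0$, as claimed.

Work now over the function field of $X$. The sum of two nonzero tensors
$b\otimes v$ and $b'\otimes v'$ has rank at most one only if $b,b'$ are
proportional or $v,v'$ are proportional. It follows that either all nonzero
elements of $H^0(B\otimes V)$ have proportional first factors, or they all
have proportional second factors. We may assume $H^0(B\otimes V)\neq 0$, and
there are two cases.

\medskip
\noindent\textbf{Case 1.} $H^0(B\otimes V)=H^0(A\otimes V)$ for a line
subbundle $A\subset B$. Here $\deg A\leq-2$, so $H^0(A)=0$ and
$\deg(A\otimes K)\leq2g-4$. By \eqref{eq:ext}, Clifford's theorem and
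Riemann--Roch,
$$
h^0(A\otimes V)\,\leq\,h^0(A\otimes K)\,\leq\,g-1\,<\,3(g-2)\,\leq\,m(g-2)\, .
$$

\noindent\textbf{Case 2.} $H^0(B\otimes V)=H^0(B\otimes P)$ for a line
subbundle $P\subset V$. As $H^0(B)=0$, this is not the subbundle $\SO_X$. So
$P$ maps isomorphically onto $K(-D)\subset K$ for some divisor $D\geq0$. Then
\eqref{eq:ext} splits over $K(-D)$, which means that $\xi$ vanishes on
$H^0(K^2(-D))$. The hypothesis on $\xi$ forces $\deg D\geq2$. Choose an
effective divisor $D_0\leq D$ of degree two. By Riemann--Roch,
$$
h^0(B\otimes P)\,\leq\,h^0(B\otimes K(-D_0))\,=\,m(g-3)+h^0(B(D_0))\, .
$$
Lemma \ref{lem:line} gives $H^0(B(D_0-x))=0$ for all $x\in X$. So the
evaluation map $H^0(B(D_0))\otimes\SO_X\too B(D_0)$ is injective on every
fiber. It is not an isomorphism, since $\deg B(D_0)>0$. Hence
$h^0(B(D_0))<m$, and the lemma follows.
\end{proof}

\section{Torelli theorem}

We apply these lemmas to the orthogonal bundles
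\begin{equation}\label{eq:families}
\ad F\qquad\text{and}\qquad F\otimes F'\otimes L^{-1}\, ,
\end{equation}
of ranks three and four. Here $F$ and $F'$ run independently through a smooth
irreducible chart of the stack of $L$-valued symplectic bundles of rank two.
Both families are complete, because the isomorphisms
$\so_3\cong\mathfrak{sl}_2$ and
$\so_4\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ give
$$
\so(\ad F)=\ad F\, ,\qquad \so(F\otimes F'\otimes L^{-1})=\ad F\oplus\ad F'\, ,
$$
compatibly with the Kodaira--Spencer maps.

\begin{proposition}\label{prop:rank}\mbox{}
\begin{enumerate}
\item For a general $E\in M^\circ$, the bundle $\ad E\otimes K$ is globally
generated. For such an $E$ and every $x\in X$, the form $q_x$ on
$T^*_EM^\circ$ has rank $d$, and its radical is $H^0(\ad E\otimes K(-x))$.
\item If $\xi\neq0$ and $[\xi]\notin X$, then $\rk q_\xi>d$.
\end{enumerate}
\end{proposition}

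\begin{proof}
Let $E_0=F_1\oplus\cdots\oplus F_n$ be the orthogonal sum of $n$ general
symplectic bundles of rank two. Then
$$
\ad E_0\,=\,\bigoplus_i\ad F_i\ \oplus\
\bigoplus_{i<j}F_i\otimes F_j\otimes L^{-1}\, ,
$$
and each summand is a general member of one of the families
\eqref{eq:families}.

By Lemma \ref{lem:line}, we have $H^0((\ad E_0)(x))=0$ for all $x\in X$. This
condition is open because $X$ is complete, so it holds for a general
$E\in M^\circ$. By Serre duality $H^1(\ad E\otimes K(-x))=0$, and the
evaluation map
$$
H^0(\ad E\otimes K)\too(\ad E\otimes K)_x
$$
is surjective. The form $q_x$ is the pullback of the nondegenerate trace form
by this map. This proves (1).

For (2), fix $\xi$ before choosing the $F_i$. Adding up the inequalities of
Lemma \ref{lem:sections}, we get $h^0(\ad E_0\otimes V_\xi)<d(g-2)$. By
semicontinuity the same inequality holds for a general $E\in M^\circ$.
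Tensoring \eqref{eq:ext} with $\ad E$ gives an exact sequence
$$
0\too H^0(\ad E\otimes V_\xi)\too H^0(\ad E\otimes K)
\stackrel{\cup\,\xi}{\too}H^1(\ad E)\, .
$$
Under Serre duality, the last map is the bilinear form
$\xi(\tr\theta\theta')$ associated to $q_\xi$. Hence
$\rk q_\xi>d(g-1)-d(g-2)=d$.
\end{proof}

Let $X'$ be another curve of genus at least three, with a line bundle $L'$.
Denote by $\overline{M}{}'\supset M'\supset M'^{\,\circ}$ the corresponding
moduli spaces in rank $2n$.

\begin{theorem}[Torelli]\label{thm:torelli}
Let $\Phi$ be an isomorphism $M\too M'$ or
$\overline M\too\overline{M}{}'$. There is a unique isomorphism
$\sigma_\Phi:X'\too X$ such that, for every $x\in X'$, the differential of
$\Phi$ carries $q_{\sigma_\Phi(x)}$ to a multiple of $q_x$.
\end{theorem}

\begin{proof}
The map $\Phi$ restricts to an isomorphism between open subsets of $M^\circ$
and $M'^{\,\circ}$ whose complements have codimension at least two. Tensors
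extend across these complements. So by Proposition \ref{prop:tensors}, $\Phi$
induces a linear isomorphism $H^0(K_X^2)^*\too H^0(K_{X'}^2)^*$, and this
preserves the function $\xi\longmapsto\rk q_\xi$. By Proposition
\ref{prop:rank}, the bicanonical curve is the locus where this function takes
the value $d$. The induced isomorphism of projective spaces therefore maps
$X$ onto $X'$, and $\sigma_\Phi$ is the inverse of its restriction to $X$.
\end{proof}

\section{Automorphisms of the moduli space}

It remains to pass from the vector bundle $\ad E$ to $E$.

\begin{lemma}\label{lem:adjoint}
Let $E\in M^\circ$ be general. If $E'$ is an $L$-valued symplectic bundle
with $\ad E'\cong\ad E$ as vector bundles, then $E'\cong\eta\otimes E$ as
symplectic bundles, for some $\eta\in J(X)_2$.
\end{lemma}

\begin{proof}
We claim that for a general $E$,
\begin{equation}\label{eq:bracket}
\dim\Hom(\ad E\otimes\ad E,\,\ad E)\,=\,1\, .
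\end{equation}
The Lie bracket is always a nonzero element of this space. By semicontinuity,
it is enough to find one bundle satisfying \eqref{eq:bracket}.

Let $G\subset\Sp(2n,\CC)$ be the maximal compact subgroup, viewed as the
group of unitary $n\times n$ quaternionic matrices. Like every connected
semisimple Lie group, it has a dense subgroup generated by two elements
\cite{Ku}. Fix $p\in X$, and let $\varepsilon\in\{0,1\}$ be the parity of
$\deg L$. The group $\pi_1(X\setminus\{p\})$ is free on generators
$a_1,b_1,\ldots,a_g,b_g$, with $\prod_i[a_i,b_i]$ a loop around $p$. Send
$a_1,a_2$ to two generators of a dense subgroup of $G$. If $\varepsilon=1$,
send $a_3,b_3$ to the quaternionic matrices $\mathbf{i}I,\mathbf{j}I$. Send
all the other generators to $I$. This defines a flat symplectic bundle on
$X\setminus\{p\}$ with monodromy $(-1)^\varepsilon$ around $p$.

Extend it across $p$ by the frame $z^{\varepsilon/2}e_k$, where $z$ is a
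coordinate centered at $p$ and the $e_k$ form a multivalued flat frame. The
symplectic form is then nondegenerate with values in
$\SO_X(-\varepsilon p)$. Tensoring with a square root of $L(\varepsilon p)$,
we get an $L$-valued symplectic bundle $E_1$. Its adjoint bundle is unitary
flat on all of $X$, with holonomy dense in $G/\{\pm1\}$.

Holomorphic sections of a unitary flat bundle on $X$ are flat (see
\cite{NS}). So for $E_1$, the space in \eqref{eq:bracket} is identified,
through the trace form, with the space of invariant trilinear forms on
$\mathfrak{sp}(2n,\CC)$. By the first fundamental theorem for the symplectic
group \cite[Chapter VI]{We}, these are spanned by products of traces of words
in the three arguments. Since $\tr a=0$ and $\tr(acb)=-\tr(abc)$ on
$\mathfrak{sp}(2n,\CC)$, they are the multiples of $\tr(abc)$. This proves
\eqref{eq:bracket}.

Now let $\psi:\ad E\too\ad E'$ be an isomorphism of vector bundles. By
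\eqref{eq:bracket}, we have $[\psi a,\psi b]=\lambda\,\psi[a,b]$ for a
constant $\lambda\neq0$. Replacing $\psi$ by $\psi/\lambda$, we may assume
that it preserves the brackets. All automorphisms of $\mathfrak{sp}(2n,\CC)$
are inner. So $\psi$ is locally the conjugation by an isomorphism $E\too E'$
that preserves the forms up to a scalar function, and by Schur's lemma this
isomorphism is unique up to a scalar function. These local isomorphisms span
a line subbundle $\eta\subset E^*\otimes E'$. The resulting isomorphism
$\eta\otimes E\too E'$ matches the forms through an isomorphism
$\eta^2\otimes L\cong L$, so $\eta\in J(X)_2$.
\end{proof}

For $\sigma\in\Aut(X)$ and a line bundle $\eta$ with
$\eta^2\otimes\sigma^*L\cong L$, put
$$
\Phi_{\sigma,\eta}(E)\,=\,\eta\otimes\sigma^*E\, .
$$
This defines an automorphism of $\overline M$ preserving $M$. The choice of
the isomorphism $\eta^2\otimes\sigma^*L\cong L$ is immaterial, since
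multiplying a symplectic form by a constant does not change the isomorphism
class. For every $\sigma$ a suitable $\eta$ exists, because
$L\otimes\sigma^*L^{-1}$ has degree zero. On cotangent vectors,
$\Phi_{\sigma,\eta}$ acts by $\theta\longmapsto\sigma^*\theta$. So the
automorphism of $X$ attached to it by Theorem \ref{thm:torelli} is $\sigma$.

\begin{theorem}\label{thm:autom}
Every automorphism $\Phi$ of $M$, or of $\overline M$, is of the form
$\Phi_{\sigma,\eta}$.
\end{theorem}

\begin{proof}
After composing $\Phi$ with the inverse of some $\Phi_{\sigma_\Phi,\eta}$, we
may assume that it preserves each $q_x$ up to a scalar. Let $E\in M^\circ$ be
general, so that $E'=\Phi(E)$ is general as well. The differential of $\Phi$
gives a linear isomorphism
$$
H^0(\ad E\otimes K)\too H^0(\ad E'\otimes K)
$$
which maps the radical of $q_x$ at $E$ onto its radical at $E'$, for every
$x\in X$. By Proposition \ref{prop:rank}\,(1), these radicals are the fibers
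of the kernels of the surjections
$$
H^0(\ad E\otimes K)\otimes\SO_X\too\ad E\otimes K\, ,\qquad
H^0(\ad E'\otimes K)\otimes\SO_X\too\ad E'\otimes K\, .
$$
Hence $\ad E\cong\ad E'$, and Lemma \ref{lem:adjoint} gives
$\Phi(E)=\eta\otimes E$ for some $\eta\in J(X)_2$.

Thus the finitely many closed sets $\{E\,\mid\,\Phi(E)=\eta\otimes E\}$, for
$\eta\in J(X)_2$, cover a dense open subset of the moduli space. By
irreducibility, one of them is the whole space.
\end{proof}

\begin{proposition}\label{prop:sequence}
Restriction identifies $\Aut(\overline M)$ with $\Aut(M)$, and the map
$\Phi\longmapsto\sigma_\Phi^{-1}$ gives an exact sequence of groups
$$
e\too J(X)_2\too\Aut(M_{\Sp}(L))\too\Aut(X)\too e\, .
$$
\end{proposition}

\begin{proof}
By Theorem \ref{thm:autom}, both groups consist of the maps
$\Phi_{\sigma,\eta}$. The map $\Phi_{\sigma,\eta}\longmapsto\sigma^{-1}$ is a
surjective homomorphism, and its kernel consists of the twists by elements of
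$J(X)_2$. We have to check that a nontrivial $\eta\in J(X)_2$ acts
nontrivially.

For a general symplectic bundle $F$ of rank two, Lemma \ref{lem:line} shows
that
$$
\End(F^{\oplus n})\otimes\eta\,=\,
\big(\eta\oplus(\ad F\otimes\eta)\big)^{\oplus n^2}
$$
has no nonzero sections. By semicontinuity, $H^0(\End E\otimes\eta)=0$ for a
general $E\in M^\circ$. So $\eta\otimes E$ is not isomorphic to $E$.
\end{proof}

\end{document}
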